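\documentclass[a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace}
\newcommand{\MINC}{\ensuremath{\mathsf{MINCONNECTIVITY}}\xspace}
\newcommand{\MAXC}{\ensuremath{\mathsf{MAXCONNECTIVITY}}\xspace}
\newcommand{\SAT}{\ensuremath{\mathsf{3SAT}}\xspace}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\need}{\mathrm{need}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}

\title{Approximation Schemes for Maintenance Scheduling with Costly Preemption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Every edge of a path must be maintained within its own time window, and the path is out of service whenever some edge is under maintenance. Minimizing the outage is the busy time problem with unbounded capacity. It is solvable in polynomial time if all jobs are preemptive or if none is. For a mix of the two types, Abed et al.\ gave a $2$-approximation and asked whether it can be improved. They also proposed to study preemption that has a cost.

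We give a polynomial-time approximation scheme for arbitrary preemption costs: each job has its own nondecreasing function that determines its duration from the number of its pieces. This covers mixed instances, job-dependent setup times and limits on the number of interruptions. For mixed instances we also give an approximation scheme for maximizing the time in service, where no constant factor was known. Finally, we prove that mixed instances are strongly NP-hard, so neither scheme can be made fully polynomial unless P${}={}$NP.
\end{abstract}

\section{Introduction}

A railway line or an optical link is unusable as soon as one of its sections is closed. An operator therefore tries to make the work on different sections coincide. How well this succeeds depends on whether the work can be interrupted. Some jobs can be paused at will and some not at all. Most lie in between, because a work site has to be cleared before traffic resumes and set up again afterwards.

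Only the two extremes are well understood, and their algorithms have little in common. A non-preemptive job needs one sufficiently long closure in its window, whereas a preemptive job needs enough closure time in total. Abed et al.~\cite{Abed} showed that merely having both kinds of job in one instance makes the problem \NP-hard. We show that the whole range between the extremes can nevertheless be approximated arbitrarily well.

\medskip
\noindent\textbf{Problem Definition.}
We are given a path with edge set $E$, and $n:=|E|$. Each edge $e$ has a maintenance job with a window $W_e=[r_e,d_e]$, where $r_e,d_e$ are integers. We assume w.\,l.\,o.\,g.\ that $\min_e r_e=0$, and we set $T:=\max_e d_e$. The release dates and deadlines are called \emph{events}. They divide $[0,T]$ into fewer than $2n$ \emph{elementary intervals}.

Job $e$ also has a nondecreasing function $p_e\colon\mathbb Z_{>0}\to\mathbb Z_{>0}\cup\{\infty\}$ with $p_e(1)\le d_e-r_e$, which can be evaluated in polynomial time. A \emph{schedule} chooses for each job a number $k$ and $k$ disjoint subintervals of $W_e$ of total length $p_e(k)$. Any number of jobs may run simultaneously. We speak of \emph{arbitrary preemption costs}. The main examples are:
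\begin{itemize}
\item a \emph{preemptive} job, with $p_e(k)=p_e$ for all $k$;
\item a \emph{non-preemptive} job, with $p_e(1)=p_e$ and $p_e(k)=\infty$ for $k\ge2$;
\item a job with setup time $c_e$ per restart, with $p_e(k)=p_e+(k-1)c_e$;
\item a job limited to $k_e$ pieces, with $p_e(k)=\infty$ for $k>k_e$.
\end{itemize}
An instance is \emph{mixed} if it has only jobs of the first two kinds.

The path is connected at a time in $[0,T]$ if no job is running. Following~\cite{Abed}, \MINC is the problem of minimizing the disconnected time, and \MAXC is that of maximizing the connected time. The two problems have the same optimal schedules, but an approximation for one gives no guarantee for the other.

\medskip
\noindent\textbf{Our Results.}
For \emph{arbitrary preemption costs}, we give a polynomial-time approximation scheme (PTAS) for \MINC on a path (Theorem~\ref{thm:min}). The best previous factors that we know of are $2$ for mixed instances and $O(\log n)$ in general. The latter follows from the bound on the power of preemption in~\cite{Abed}, by never preempting at all.

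For \emph{mixed} instances, we show that both problems are strongly \NP-hard, even if all non-preemptive jobs have length two (Theorem~\ref{thm:hard}). Abed et al.\ asked whether the mixed case has a pseudo-polynomial algorithm, a better approximation ratio, or an inapproximability bound. Theorems~\ref{thm:min} and~\ref{thm:hard} settle all three parts of this question. We also give a PTAS for mixed \MAXC (Theorem~\ref{thm:max}). For this objective the preemptive relaxation has an unbounded gap~\cite{Abed}, and we know of no earlier constant-factor approximation.

The difficulty in both schemes is that windows of many different scales cross any point in time. A dynamic program that remembers even one time point per scale needs $\Theta(\log^2 n)$ bits, and hence quasi-polynomially many states. Both schemes overcome this with the same observation. Give each dyadic time interval a weight equal to the amount of the solution that it contains. These weights add up to only $O(\log n)$ times the value of the solution. Hence $O(\log n)$ bits suffice \emph{on average} to locate the solution at all scales together. The places that need many more bits can be repaired at a small loss in the objective.

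\medskip
\noindent\textbf{Related Work.}
Boland et al.~\cite{BKK,BKWZ} study maintenance scheduling with the aim of maximizing flow over time. The connectivity objectives are due to Abed et al.~\cite{Abed}, whose work is the closest to ours. They solve the preemptive case in all networks and prove weak \NP-hardness for mixed instances on a path. They also show that non-preemptive \MINC has no finite approximation ratio on a union of disjoint paths unless $\mathsf P=\NP$. So Theorem~\ref{thm:min} does not extend even to those networks.

On a path, \MINC is busy time minimization with unbounded machine capacity, also called span minimization. Khandekar et al.~\cite{KSST} solve the non-preemptive case exactly, and Chang, Khuller and Mukherjee~\cite{CKM} the preemptive case. More recent work concerns online arrivals~\cite{LKT} or bounded capacity~\cite{Cao,Chen,SP}, with jobs of a single type. Job-dependent setup times for preemption were studied for the makespan objective by Schuurman and Woeginger~\cite{SW}.

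Several of our tools have known ancestors. Paying a little to make an optimum accessible to a dynamic program is the strategy of Arora~\cite{Arora}. Summarizing a distribution by its heavy dyadic intervals is the idea of the q-digest~\cite{SBAS}; see also~\cite{GSW} for compact encodings. The staircases in Lemma~\ref{lem:array} are a simple form of shallow cuttings~\cite{Mat}. The counters in Lemma~\ref{lem:counters} are related to the sliding-window counters of Datar et al.~\cite{DGIM}, for which a squared logarithmic number of bits is necessary in the worst case. In Theorem~\ref{thm:max} we combine our counters with a recursion in the spirit of~\cite{KSST}, much as one intersects a context-free language with a regular one~\cite{BPS}.

\section{Scheduling with Preemption Costs}

In this section, the functions $p_e$ are arbitrary.

\begin{theorem}\label{thm:min}
For every $\eps\in(0,1)$, \MINC on a path with arbitrary preemption costs has a deterministic $(1+\eps)$-approximation algorithm. Its running time is $(n/\eps)^{O(1/\eps^3)}$ times a polynomial in the input length.
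\end{theorem}

We describe a solution by its \emph{busy set} $X$, a finite union of compact intervals. Its connected components are its \emph{blocks}, and $|X|$ is its total length. Let $\tau_k(X)$ be the total length of the $k$ longest blocks, or of all blocks if there are fewer. We say that $X$ \emph{$\alpha$-serves} job $e$ if
\[
\tau_k(X\cap W_e)\ge\alpha\,p_e(k)\quad\text{for some }k,
\]
and that it \emph{serves} $e$ if this holds with $\alpha=1$. Since $p_e$ is nondecreasing, a job can be scheduled inside $X$ if and only if $X$ serves it.

The function $\tau_k$ is not additive over time, so we work with
\[
\varphi_s(X):=\sum_{C\text{ block of }X}(|C|-s)^+\qquad(s\ge0),
\]
where $x^+:=\max\{x,0\}$. Every block satisfies $|C|\le s+(|C|-s)^+$. Hence
\begin{equation}\label{eq:dual}
\tau_k(X)=\min_{s\ge0}\,\bigl(ks+\varphi_s(X)\bigr),
\end{equation}
and the minimum is attained at the length of the $k$-th longest block, or at $0$ if there is none. We also use that $x\mapsto(x-s)^+$ is superadditive on $x\ge0$, and the following consequence of Minkowski's inequality for nonnegative numbers:
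\begin{equation}\label{eq:mink}
x_i^{1/3}\le v_i^{1/3}+\delta_i\ \text{ for all }i
\quad\Longrightarrow\quad
\Bigl(\sum_i x_i\Bigr)^{1/3}\le\Bigl(\sum_i v_i\Bigr)^{1/3}+\sum_i\delta_i .
\end{equation}

\begin{proof}[of Theorem~\ref{thm:min}]
It suffices to obtain the ratio $1+O(\eps)$ when $1/\eps\ge10$ is an integer.

\paragraph{Rounding the instance.}
Let $P:=\max_e p_e(1)$, so that $P\le\OPT\le nP$. A block that contains no event can be slid to the left until it touches an event or another block. This decreases no value $\tau_k(X\cap W_e)$. So there is an optimal busy set with at most $2n$ blocks, and it serves each job with some $k\le2n$.

Shorten each elementary interval longer than $nP+1$ to that length. Solutions of value at most $nP$ translate in both directions, by deleting idle time or by inserting time at an idle point. A solution of larger value can be replaced by any non-preemptive schedule. We may thus assume $T\le4n^2P$.

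Rescale time so that $P=n/\eps^3$. Jobs with $p_e(1)\le2/\eps$ are scheduled separately in one piece, at a total cost of at most $2\eps^2P$. Widen the windows of the remaining jobs to the nearest integer endpoints. This gives the \emph{rounded instance}. It lies in $[0,N]$, where $N=2^H=O(n^3/\eps^3)$ and $H\ge1$. Rounding the blocks of an optimum outwards gives a busy set $X^*\subseteq[0,N]$ such that
\begin{itemize}
\item all blocks of $X^*$ have integer endpoints and positive length,
\item $X^*$ serves each rounded job with some $k\le2n$, and
\item $|X^*|\le\OPT+4n\le(1+\eps)\OPT$.
\end{itemize}
Conversely, undoing the widening reduces $\tau_k$ by at most $2\le\eps p_e(k)$. So a set that $\alpha$-serves a rounded job $(\alpha-\eps)$-serves the original job.

We use the parameters
\[
A:=2+27000/\eps^2,\qquad R:=128A/\eps,\qquad K:=3RH,
\]
and the set of thresholds $\Sigma:=\{0\}\cup\{(1+\eps)^i: i=0,\dots,H/\eps\}$. Note that $\max\Sigma\ge N$ and $|\Sigma|\le K$.

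\paragraph{Certificates.}
The algorithm searches for a labelled rooted tree. Each node $B$ has an interval of positive length with integer endpoints, which we also denote by $B$, and a \emph{scale} $\lambda_B\in\{1,2,4,\dots,N\}$. The root has the interval $[0,N]$. The nodes of scale $1$ are the leaves. Every other node $B$ has between one and four children of scale $\lambda_B/2$, whose intervals partition $B$ up to endpoints.

A \emph{side} of $B=[a,b]$ is an interval $[a,x]$ or $[x,b]$ of positive length, with integer $x\in B$. It is \emph{proper} if it differs from $B$. The \emph{label} of $B$ is a table of numbers $f_B(I,s)\ge0$, one for each side $I$ and each $s\in\Sigma$. The entry $f_B(I,s)$ is meant to estimate $\varphi_s(X\cap I)$.

A leaf $B$ carries a busy set $X_B\subseteq B$ with integer endpoints and at most $2R$ blocks, and its label is $f_B(I,s)=\varphi_s(X_B\cap I)$. The label of an inner node must belong to a family $\mathcal F(B,\lambda_B)$ of $N^{O(R)}$ tables, which we construct in Lemma~\ref{lem:labels}.

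Put $\lambda_B(s):=\lambda_B$ if $s<\lambda_B$, and $\lambda_B(s):=0$ otherwise. At node $B$ we allow a value $z$ to be overestimated up to
\[
U_B(I,s,z):=
\begin{cases}
z+\lambda_B(s)&\text{if }I=B,\\
\bigl(z^{1/3}+3\lambda_B(s)^{1/3}\bigr)^3&\text{if $I$ is a proper side.}
\end{cases}
\]
For an inner node $B$, let $g_B(I,s):=\sum_{B'}f_{B'}(I\cap B',s)$, summed over the children $B'$ with $|I\cap B'|>0$. This is defined if $I$ is a side of $B$, and also if $I$ is a window that lies in $B$ but in no child.

The tree is a \emph{certificate} if the following two conditions hold.
\begin{description}
\item[(C1)] For each inner node $B$, each side $I$ and each $s\in\Sigma$,
\[ f_B(I,s)\le U_B\bigl(I,s,g_B(I,s)\bigr). \]
\item[(C2)] For each rounded job $e$, let $B$ be the lowest node containing $W_e$. If $B$ is a leaf, then $X_B$ serves $e$. Otherwise there is a $k\le2n$ such that
\[ ks+g_B(W_e,s)\ge p_e(k)\quad\text{for all }s\in\Sigma. \]
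\end{description}
The \emph{cost} of the certificate is $\sum_{B\text{ leaf}}|X_B|+2A\sum_B\lambda_B$.

\paragraph{The algorithm.}
There are $N^{O(R)}$ choices for the interval, scale and label of a node. Each condition involves only one node and its children. The cube roots cause no difficulty, since $x^{1/3}\le y^{1/3}+z^{1/3}$ is equivalent to $(x-y-z)^3\le27xyz$ for $x,y,z\ge0$. In order of increasing scale, we compute the cheapest valid subtree for every possible node by trying all tuples of at most four children. This finds a cheapest certificate with $N^{O(R)}$ operations.

By Lemma~\ref{lem:complete}, its cost is at most $(1+\eps)|X^*|+2A$. This is $(1+O(\eps))\OPT$, because $A=O(\eps P)$. Lemma~\ref{lem:sound} turns the certificate into a busy set of no greater length that $(1+\eps)^{-3}$-serves all rounded jobs. That set $(1-4\eps)$-serves the corresponding original jobs. By Lemma~\ref{lem:pad}(a), we can make it serve them at the expense of a factor $1+O(\eps)$. \qed
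\end{proof}

It remains to prove the lemmas. The first provides two ways to repair a busy set.

\begin{lemma}\label{lem:pad}
Let $X$ be a busy set. In each of the following cases, a busy set $X'\supseteq X$ with the stated properties can be computed in polynomial time.
\begin{enumerate}
\item[(a)] Given $\alpha\in(0,1]$, we have $|X'|\le(2/\alpha-1)|X|$, and $X'$ serves every job that $X$ $\alpha$-serves.
\item[(b)] Given points $t_i$ and lengths $\ell_i$, we have $|X'|\le|X|+2\sum_i\ell_i$. Moreover, for every window $W\not\subseteq X'$ and every $s\ge0$,
\[
\varphi_s(X'\cap W)\ge\varphi_s(X\cap W)+\sum_{i:\,t_i\in W}(\ell_i-s)^+ .
\]
If all data are integral, then $X'$ has integer endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider pairs $(Z_i,\ell_i)$, where $Z_i$ is a point or a block of $X$. We process them one at a time. For pair $i$, add the shortest interval that starts at the right end of $Z_i$ and contains $\ell_i$ units of time not yet covered. Do the same to the left of $Z_i$. Let $X'$ be the result. Its length is $|X|+2\sum_i\ell_i$.

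Let $W\not\subseteq X'$ be a window and $D$ a block of $X'\cap W$. Since $D\ne W$, one end of $D$, say the right one, is also the right end of a block of $X'$. If $Z_i$ meets $D$, the interval added to the right of $Z_i$ therefore lies in $D$. Consequently,
\begin{equation}\label{eq:pad}
|D|\ge|D\cap X|+\sum_{i:\,Z_i\cap D\ne\emptyset}\ell_i .
\end{equation}

For (b), take $Z_i=\{t_i\}$, apply superadditivity to~\eqref{eq:pad}, and sum over $D$. For (a), take the pair $(C,(1/\alpha-1)|C|)$ for each block $C$ of $X$. Then~\eqref{eq:pad} gives $|D|\ge|D\cap X|/\alpha$, and hence $\tau_k(X'\cap W)\ge\tau_k(X\cap W)/\alpha$. A job whose window lies inside $X'$ is served in one piece. \qed
\end{proof}

Next, we show that the second term in the cost of a certificate pays for all the errors that (C1) allows.

\begin{lemma}\label{lem:sound}
From a certificate we can compute, in polynomial time, a busy set that $(1+\eps)^{-3}$-serves all rounded jobs and whose length is at most the cost of the certificate.
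\end{lemma}

\begin{proof}
Let $X$ be the union of the sets $X_B$ of the leaves. Apply Lemma~\ref{lem:pad}(b) with one pair for each node $B$, consisting of its left endpoint and the length $A\lambda_B$. The resulting set $X'$ satisfies the length bound.

Fix $s\in\Sigma$. For a side $I$ of a node $B$, define
\[
V_B(I):=\sum_{L\text{ leaf}}\varphi_s(X_L\cap I)+\sum_{B'\subseteq I}\lambda_{B'}(s),
\]
where both sums range over nodes in the subtree of $B$, including $B$ itself. We claim that
\begin{equation}\label{eq:ind}
f_B(B,s)\le V_B(B)
\qquad\text{and}\qquad
f_B(I,s)^{1/3}\le V_B(I)^{1/3}+15\lambda_B(s)^{1/3}.
\end{equation}
Both bounds are clear for leaves. The first follows by induction directly from (C1). For the second, let $I$ be a proper side. At most one child $B'$ meets $I$ in a proper side of $B'$, and $\lambda_{B'}(s)\le\lambda_B(s)/2$. By induction and~\eqref{eq:mink},
\[
g_B(I,s)^{1/3}\le V_B(I)^{1/3}+15\cdot2^{-1/3}\lambda_B(s)^{1/3}.
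\]
Since $15\cdot2^{-1/3}+3<15$, condition (C1) gives the claim.

Now consider a job $e$ and the lowest node $B$ containing $W_e$. If $B$ is a leaf or $W_e\subseteq X'$, the job is served. Otherwise, $W_e$ contains the left endpoint of some child $B_0$, and it meets at most two children in proper sides. Let $V$ be the sum of $V_{B'}(W_e\cap B')$ over the children that overlap $W_e$. By~\eqref{eq:mink}, \eqref{eq:ind} and the convexity of the cube,
\[
g_B(W_e,s)\le\bigl(V^{1/3}+30\lambda_{B_0}(s)^{1/3}\bigr)^3
\le(1+\eps)^2\bigl(V+(A-2)\lambda_{B_0}(s)\bigr).
\]
The leaf terms of $V$ add up to at most $\varphi_s(X\cap W_e)$, by superadditivity. Every node whose scale is counted in $V$ has its left endpoint in $W_e$, and so does $B_0$. Each such node $B'$ contributes $(A\lambda_{B'}-s)^+\ge(A-1)\lambda_{B'}(s)$ in Lemma~\ref{lem:pad}(b). Therefore
\[
g_B(W_e,s)\le(1+\eps)^2\varphi_s(X'\cap W_e)\quad\text{for all }s\in\Sigma .
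\]

Take $k$ from (C2). The minimum in~\eqref{eq:dual} for $X'\cap W_e$ is attained at an integer $s^*\in[0,N]$. There is an $s\in\Sigma$ with $s^*\le s\le(1+\eps)s^*$. For this $s$,
\[
p_e(k)\le(1+\eps)^2\bigl(ks+\varphi_s(X'\cap W_e)\bigr)\le(1+\eps)^3\tau_k(X'\cap W_e),
\]
as required. \qed
\end{proof}

We now construct the labels. A label depends on a position and on a threshold, and we can afford only $O(K)$ bits for it. The next lemma achieves this, and it is the reason for the cube roots. Call a $K\times K$ array $Q$ \emph{cumulative} if
\[
Q(u,v)=\sum_{u'\le u,\ v'\le v}q(u',v')
\]
for some nonnegative array $q$ whose entries add up to at most $K$.

\begin{lemma}\label{lem:array}
In time $2^{O(K)}$ we can list $2^{O(K)}$ integer arrays such that, for every cumulative array $Q$, some listed array $m$ satisfies $Q^{1/3}\le m\le Q^{1/3}+2$ in every entry.
\end{lemma}

\begin{proof}
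A set $\Gamma$ of positions \emph{covers} $(u,v)$ if it contains some $(u',v')$ with $u'\le u$ and $v'\le v$. For each integer $a\ge1$ we build a set $\Gamma_a$, starting from the empty set. As long as some position with $Q\ge(a+1)^3$ is uncovered, take such a position $(u_i,v_i)$ with $u_i$ minimal. Let $v_i'\le v_i$ be minimal with $Q(u_i,v'_i)\ge a^3$, and add $(u_i,v'_i)$ to $\Gamma_a$.

We have $u_{i+1}\ge u_i$. Since $(u_{i+1},v_{i+1})$ was uncovered, $v_{i+1}<v'_i$. So $Q(u_i,v_{i+1})<a^3$, whereas $Q(u_{i+1},v_{i+1})\ge(a+1)^3$. The rows $u_i+1,\dots,u_{i+1}$ of $q$ thus have a sum larger than $a^2$, and so do the rows $1,\dots,u_1$. It follows that $|\Gamma_a|\le K/a^2$.

The $u_i$ increase strictly and the $v'_i$ decrease strictly. Hence $\Gamma_a$ is determined by its set of rows and its set of columns, which leaves at most $(3a^2)^{2K/a^2}$ possibilities. The series $\sum_a\log(3a^2)/a^2$ converges, and $\Gamma_a$ is empty for $a^2>K$. So there are $2^{O(K)}$ possibilities for all the sets together.

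Let $a$ be the largest number such that $\Gamma_a$ covers $(u,v)$, or $0$ if there is none. Then $a^3\le Q(u,v)<(a+2)^3$, and we set $m(u,v):=a+2$. \qed
\end{proof}

The \emph{dyadic intervals} are obtained by halving $[0,N]$ repeatedly, down to length $1$. A partition of $[0,N]$ into at most $K$ dyadic intervals is given by a full binary tree with at most $K$ leaves. So there are at most $4^K$ such partitions.

At scale $\lambda$, a block of $X^*$ is \emph{long} if its length is at least $\lambda$, and \emph{short} otherwise. Call a node $B$ of scale $\lambda$ \emph{simple} if
\begin{itemize}
\item no endpoint of $B$ lies in the interior of $X^*$,
\item $B$ contains at most $2R$ long blocks, and
\item the union $Y$ of the short blocks in $B$ has $|Y\cap J|>\lambda$ for fewer than $K$ dyadic intervals $J$.
\end{itemize}

\begin{lemma}\label{lem:labels}
For each interval $B$ and scale $\lambda=\lambda_B$, we can list a family $\mathcal F(B,\lambda)$ of $N^{O(R)}$ tables in time $N^{O(R)}$, without knowing $X^*$, such that the following holds. If $B$ is simple, then some $f\in\mathcal F(B,\lambda)$ satisfies
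\begin{equation}\label{eq:label}
\varphi_s(X^*\cap I)\le f(I,s)\le U_B\bigl(I,s,\varphi_s(X^*\cap I)\bigr)
\end{equation}
for all sides $I$ and all $s\in\Sigma$.
\end{lemma}

\begin{proof}
Let $B$ be simple. Let $L$ and $Y$ be the unions of its long and its short blocks, so that $\varphi_s(X^*\cap I)=\varphi_s(L\cap I)+\varphi_s(Y\cap I)$. We record $L$ exactly, for which there are $N^{O(R)}$ possibilities. We define $f(I,s)$ as $\varphi_s(L\cap I)$ plus an estimate of $\varphi_s(Y\cap I)$. For $s\ge\lambda$ the estimate is $0$, which is exact. Now let $s<\lambda$.

Halving all dyadic intervals $J$ with $|Y\cap J|>\lambda$ gives a partition of $[0,N]$ into at most $K$ \emph{cells}, each containing at most $\lambda$ units of $Y$. We record this partition. In particular, $|Y|\le K\lambda$.

For $I=B$, the estimate is $\lambda\lceil\varphi_s(Y)/\lambda\rceil$. The ceilings form a monotone sequence of at most $K$ integers in $[0,K]$, so there are at most $4^K$ possibilities for them.

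For a proper side $I=[a,x]$ of $B=[a,b]$, put $Y_s:=\{t:[t-s,t]\subseteq Y\}$. Then $\varphi_s(Y\cap I)=|Y_s\cap I|$, and $Y_s$ grows as $s$ decreases. List the thresholds as $s_1>s_2>\cdots$, repeating the last one to obtain $K$ of them. Add empty cells to obtain $K$ cells. Let $\lambda Q(u,v)$ be the length of $Y_{s_v}$ in the first $u$ cells. The array $Q$ is cumulative, and we record the array $m$ that Lemma~\ref{lem:array} provides for it. If $x$ lies in cell $u$ and $s=s_v$, then
\[
\varphi_s(Y\cap I)\le\lambda Q(u,v)\le\varphi_s(Y\cap I)+\lambda .
\]
Our estimate is $\lambda m(u,v)^3$. It is at least $\varphi_s(Y\cap I)$, and its cube root is at most $\varphi_s(Y\cap I)^{1/3}+3\lambda^{1/3}$. By~\eqref{eq:mink}, this implies~\eqref{eq:label}. The sides $[x,b]$ are treated symmetrically, with the sets $\{t:[t,t+s]\subseteq Y\}$ and a second array.

Let $\mathcal F(B,\lambda)$ consist of the tables that arise from all possible records. Their number is $N^{O(R)}2^{O(K)}=N^{O(R)}$. \qed
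\end{proof}

Finally, we show that few cuts suffice to make all nodes simple.

\begin{lemma}\label{lem:complete}
There is a certificate of cost at most $(1+\eps)|X^*|+2A$.
\end{lemma}

\begin{proof}
Let $M:=|X^*|$. Divide $[0,N]$ into \emph{segments}, namely the blocks of $X^*$ and the idle unit intervals. For $i\ge0$, call a dyadic interval \emph{$i$-heavy} if it contains more than $2^i$ time units of blocks that are short at scale $2^i$. Give the segment $[a,b]$ the \emph{$i$-weight}
\[
\frac1H\,\bigl|\{J: J\text{ is $i$-heavy with midpoint in }[a,b)\}\bigr|,
\]
plus $1$ if the segment is a long block at scale $2^i$.

No $i$-heavy interval lies inside a segment. Every interval counted for $[a,b]$ therefore has $a$ or $b$ in its interior, and there are at most $2H$ such dyadic intervals. So each segment has $i$-weight at most $3$.

Let $w_i$ be the total $i$-weight. The powers of two up to a number $x$ add up to at most $2x$. Heavy intervals have length at least $2$, and the dyadic intervals of length at least $2$ form $H$ partitions of $[0,N]$. This gives the central estimate
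\begin{equation}\label{eq:weight}
\sum_i2^iw_i\le\frac1H\sum_{J:\,|J|\ge2}2|X^*\cap J|+\sum_{C\text{ block}}2|C|=4M .
\end{equation}

For each $i$, scan the segments from left to right. Cut whenever the $i$-weight since the last cut reaches $R$, except at the point $N$. This gives a set $D_i$ of at most $w_i/R$ cut points, and each resulting part has $i$-weight at most $R+3\le2R$.

To bound the number of children, let $D'_0:=D_0$, and let $D'_{i+1}$ consist of $D_{i+1}$ and the 4th, 8th, 12th, \dots\ point of $D'_i$. Then $2^{i+1}|D'_{i+1}|\le2^{i+1}|D_{i+1}|+\frac12\,2^i|D'_i|$, and only finitely many of these sets are nonempty. To make the cuts nested, let $C_i:=\bigcup_{j\ge i}D'_j$. By~\eqref{eq:weight},
\[
\sum_i2^i|C_i|\le2\sum_i2^i|D'_i|\le4\sum_i2^i|D_i|\le16M/R .
\]

Let $h$ be minimal with $C_h=\emptyset$. Then $2^h\le\max\{1,32M/R\}\le N$. For $i\le h$, the nodes of scale $2^i$ are the parts into which $C_i$ divides $[0,N]$. The points of $C_i$ in the interior of a node of scale $2^{i+1}$ are consecutive points of $D'_i$, none of which is in $D'_{i+1}$. There are at most three of them, so the node has at most four children. For $i<h$ there are at most $2|C_i|$ nodes of scale $2^i$. Hence
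\[
2A\sum_B\lambda_B\le2A\,(64M/R+1)=\eps M+2A .
\]

Every node is simple. Indeed, a node of scale $2^i$ is a union of segments of total $i$-weight at most $2R$. It therefore contains at most $2R$ long blocks and at most $2RH$ $i$-heavy intervals. At most $2H$ further dyadic intervals overlap it without being contained in it, and $2RH+2H<K$.

At scale $1$ all blocks are long. So we may let $X_B$, for a leaf $B$, be the union of the blocks of $X^*$ in $B$. Each inner node receives a label satisfying~\eqref{eq:label}. No cut splits a block, so $\varphi_s(X^*\cap I)$ is additive over the children of a node. Thus $g_B(I,s)\ge\varphi_s(X^*\cap I)$ whenever $g_B(I,s)$ is defined. Now (C1) follows from~\eqref{eq:label}, because $U_B$ is increasing in $z$, and (C2) follows from~\eqref{eq:dual}. The sets $X_B$ contribute $M$ to the cost. \qed
\end{proof}

\section{Mixed Scheduling}

In this section, every job is preemptive or non-preemptive, and $p_e$ denotes its processing time. We first show that a PTAS is the most one can expect, even in this case.

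\begin{theorem}\label{thm:hard}
Mixed \MINC and \MAXC on a path are strongly \NP-hard, even if all non-preemptive jobs have length two. Unless $\mathsf P=\NP$, neither problem has a pseudo-polynomial algorithm or a fully polynomial-time approximation scheme.
\end{theorem}

\begin{proof}
We reduce from the following \NP-complete problem.
\begin{quote}
\SAT\\
\textbf{Input:} A formula with $\nu$ variables and $\mu$ clauses of three literals each.\\
\textbf{Problem:} Is the formula satisfiable?
\end{quote}
Let $Z:=3\nu+4\mu$. The time line consists of $Z$ \emph{sites} of length $2$, with a \emph{buffer} of length $Z+1$ between any two consecutive sites. A job \emph{on} a run of consecutive sites has the window from the start of the first site to the end of the last.

\paragraph{Jobs that make a choice.}
A \emph{selector of width $w$} consists of consecutive sites $x_0,\dots,x_w$. For each $i=0,\dots,w$, it has a preemptive job of length $w+1-i$ on $x_i,\dots,x_w$. It also has a non-preemptive job of length $2$ on $x_1,\dots,x_w$.

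The time line starts with one selector of width $2$ per variable. Its sites are numbered from right to left, and the indices $1,2$ stand for the two literals of the variable. Then follows one selector of width $3$ per clause. Its sites are numbered from left to right, and the indices $1,2,3$ stand for the literals of the clause.

\paragraph{Jobs that compare choices.}
Suppose that a literal has index $i$ in its variable and occurs with index $j$ in a clause. Consider the run from site $x_{i-1}$ of the variable to site $x_{j-1}$ of the clause, and let $q$ be its number of sites. We put a preemptive \emph{link job} of length $q-1$ on this run.

\paragraph{A satisfying assignment gives busy time $Z$.}
Let each variable choose the index of its false literal, and each clause the index of a true literal. In a selector that chooses $i$, leave $x_{i-1}$ idle, make $x_i$ entirely busy, and make every other site busy for one time unit. The non-preemptive job fits into $x_i$. The sites $x_0,\dots,x_{j-1}$ contain $j-1$ busy units if $j=i$, and $j$ units otherwise. So all jobs of the selector are served. The run of a link job contains $q$ busy units, minus one for each end at which its index is chosen. No literal is both true and false, so the link jobs are served too.

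\paragraph{Busy time below $Z+1$ gives a satisfying assignment.}
Every buffer contains an idle point. Cutting at one such point per buffer gives one region per site. The \emph{load} of a site is the busy time in its region. Because of its job on $x_0,\dots,x_w$, a selector $S$ has total load $w+1+\delta_S$ with $\delta_S\ge0$. Moreover, $\sum_S\delta_S<1$.

The non-preemptive job of $S$ lies in the region of some $x_i$ with $i\ge1$, and we say that $S$ chooses $i$. Site $x_i$ has load at least $2$, and $x_{i+1},\dots,x_w$ have total load at least $w-i$. So $x_0,\dots,x_{i-1}$ have total load at most $i-1+\delta_S$. If the indices of a link job were chosen at both ends, its run would have load at most $q-2+\sum_S\delta_S<q-1$, which is impossible. Set each variable so that the literal it chooses is false. Then the literal chosen by each clause is true.

\medskip
All numbers in the instance are polynomially bounded, and for both objectives the two cases differ by at least $1$. This proves the theorem. \qed
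\end{proof}

We now turn to approximating \MAXC. The connected time may be a tiny fraction of $T$, so we can no longer round processing times or stretch blocks. Instead we construct the idle time directly and treat the non-preemptive jobs exactly.

\begin{theorem}\label{thm:max}
For every $\eps\in(0,1)$, mixed \MAXC on a path has a deterministic algorithm that achieves at least $(1-\eps)\OPT$. Its running time is $(n/\eps)^{O(1/\eps^2)}$ times a polynomial in the input length.
\end{theorem}

\begin{proof}
Again we let $1/\eps\ge10$ be an integer and allow a loss of $O(\eps)$. Put $\sigma_e:=d_e-r_e-p_e$. A finite union $Y\subseteq[0,T]$ of intervals can be kept idle if and only if
\begin{itemize}
\item $|Y\cap W_e|\le\sigma_e$ for every preemptive job $e$, and
\item $Y$ \emph{leaves room}: every non-preemptive job can be placed in its window without overlapping $Y$, except at endpoints.
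\end{itemize}

Assume $\OPT>0$, and take a non-integral time $t$ in the interior of the idle time of some schedule. By the integrality of the data, $[\lfloor t\rfloor,\lceil t\rceil]$ satisfies both conditions. So $\OPT\ge1$. By trying all powers of two up to $T$, we may assume that we know $G$ with $G\le\OPT<2G$. Let $u:=\eps G/(2n)$, and let $N=2^H$ now be the smallest power of two with $N\ge4n/\eps$.

\paragraph{Units and counters.}
A \emph{unit} is an interval of length $u$ inside an elementary interval whose left endpoint is the sum of an event, at most $1/\eps$ processing times, and one of the numbers $0,u,\dots,Nu$. There are $N^{O(1/\eps)}$ units. The \emph{position} $y(U)$ of a unit is the index of its elementary interval, counted from the left. Let $z_e$ be the index of the first elementary interval in $W_e$.

Lemma~\ref{lem:counters} provides a family $\mathcal C$ of $N^{O(1/\eps^2)}$ functions on $\{1,\dots,N\}$. A \emph{labelled unit} is a pair $(U,c)$ with $c\in\mathcal C$ such that $c(z)\ge1$ for all $z\le y(U)$, and
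\begin{equation}\label{eq:slack}
u\cdot c(z_e)\le(1+\eps)^2\sigma_e\quad\text{for every preemptive job $e$ with }U\subseteq W_e .
\end{equation}
We say that $(U',c')$ \emph{may follow} $(U,c)$ if $U'$ starts no earlier than $U$ ends, and $c'(z)\ge c(z)+1$ for all $z\le y(U)$. A \emph{chain} is a sequence of labelled units in which each one may follow its predecessor, and whose union leaves room.

\paragraph{Chains and schedules.}
In a chain, consider the units inside the window of a preemptive job $e$. The value $c(z_e)$ is at least $1$ at the first of them, and it grows by at least $1$ with each further one. By~\eqref{eq:slack}, their total length is at most $(1+\eps)^2\sigma_e$. After each unit is shrunk by the factor $(1+\eps)^2$, the whole chain can be kept idle.

Conversely, Lemma~\ref{lem:units} gives $M\le N$ non-overlapping units that can be kept idle and satisfy $Mu\ge(1-\eps)^2\OPT$. Label them by Lemma~\ref{lem:counters}, and discard those whose label is not in $\mathcal C$. Properties (i) and (ii) of that lemma show that the rest is a chain, and it has at least $(1-\eps)M$ units. So a longest chain yields a connected time of at least $(1-\eps)^3(1+\eps)^{-2}\OPT$.

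\paragraph{Finding a longest chain.}
For units $U=[a,b]$ and $U'=[a',b']$, define
\[
\need(U,U'):=\max\{p_e: e\text{ non-preemptive},\ r_e+p_e>a,\ d_e-p_e<b'\},
\]
with $\max\emptyset:=0$. For labelled units $\alpha,\beta$, let $\val(\alpha,\beta)$ be the largest number of units in a chain from $\alpha$ to $\beta$, or $-\infty$ if there is no such chain. By Lemma~\ref{lem:room}, $\val(\alpha,\alpha)$ is $1$ if $\need(\alpha,\alpha)=0$, and $-\infty$ otherwise. If $\beta$ lies to the right of $\alpha$, the same lemma gives
\[
\val(\alpha,\beta)=\max_{\gamma,\gamma'}\ \bigl(\val(\alpha,\gamma)+\val(\gamma',\beta)\bigr).
\]
The maximum is over labelled units $\gamma,\gamma'$ from $\alpha$ to $\beta$ inclusive such that $\gamma'$ may follow $\gamma$ and the gap between them has length at least $\need(\alpha,\beta)$. It is $-\infty$ if there is no such pair. We evaluate this recursion in order of increasing distance between $\alpha$ and $\beta$, with $N^{O(1/\eps^2)}$ operations. \qed
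\end{proof}

We now prove the three lemmas used above, starting with the discretization.

\begin{lemma}\label{lem:units}
There are $M\le N$ non-overlapping units whose union can be kept idle and has length at least $(1-\eps)^2\OPT$.
\end{lemma}

\begin{proof}
Take an optimal schedule. Work that lies between two idle stretches of the same elementary interval can be moved to the left within that interval. So we may assume that each elementary interval contains at most one idle interval. Shorten these idle intervals to multiples of $u$, which loses at most $2nu\le\eps\OPT$. Let $Y_i=[a_i,b_i]$, $i=1,\dots,q$, be those that still have positive length, from left to right. Let $t_i$ be the left endpoint of the elementary interval containing $Y_i$.

Discard the $Y_i$ in the residue class of indices modulo $1/\eps$ that has the least total length. This loses at most a fraction $\eps$. Let $E_i$, $i=1,\dots,q+1$, be the set of non-preemptive jobs scheduled between $Y_{i-1}$ and $Y_i$; here $E_1$ contains those before $Y_1$, and $E_{q+1}$ those after $Y_q$.

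Put $h_0:=0$ and proceed from left to right. Start each job $e\in E_i$ at time $\max\{r_e,h_{i-1}\}$. If $Y_i$ was discarded, put $h_i:=t_i$. Otherwise, shift $Y_i$ so that it starts at the maximum of $t_i$ and the new completion times in $E_i$, and let $h_i$ be its new right endpoint.

By induction, $t_i\le h_i\le b_i$, and nothing moves to the right. So all jobs stay in their windows, and each retained $Y_i$ stays in its elementary interval. In particular, the constraints of the preemptive jobs still hold. All retained intervals with index below $i$ end by $h_{i-1}$, so they precede the jobs in $E_i$. These jobs end by the start of $Y_i$ if it is retained, and in any case by $a_i\le t_j$ for all $j>i$. Hence the retained intervals leave room.

Fewer than $1/\eps$ consecutive intervals are retained. Unwinding the recursion shows that each of them starts at an event plus at most $1/\eps$ processing times plus the lengths of some preceding intervals. Cutting them into pieces of length $u$ gives $M\le\OPT/u\le N$ pieces, and all of these are units. \qed
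\end{proof}

\begin{lemma}\label{lem:room}
Let $U_1,\dots,U_q$ be non-overlapping units, from left to right. If $q=1$, they leave room if and only if $\need(U_1,U_1)=0$. If $q>1$, they leave room if and only if some gap of length at least $\need(U_1,U_q)$ splits them into two sequences that each leave room.
\end{lemma}

\begin{proof}
Let $\Delta(i,j)$ be the length of the largest gap between consecutive units among $U_i,\dots,U_j$, with $\Delta(i,i):=0$. We claim that the units leave room if and only if
\begin{equation}\label{eq:room}
\Delta(i,j)\ge\need(U_i,U_j)\quad\text{for all }i\le j .
\end{equation}
The condition is necessary, since a job counted in $\need(U_i,U_j)$ fits neither before $U_i$ nor after $U_j$.

Now assume~\eqref{eq:room} and consider a non-preemptive job $e$. Let $U_i$ be the last unit starting before $r_e+p_e$, and $U_j$ the first unit ending after $d_e-p_e$. If one of them does not exist, $e$ fits at one end of its window. If $j\le i$, then $\need(U_i,U_i)\ge p_e>0$, contradicting~\eqref{eq:room}. So $i<j$, and some gap between $U_i$ and $U_j$ has length at least $p_e$. By the choice of $i$ and $j$, this gap starts no later than $d_e-p_e$ and ends no earlier than $r_e+p_e$. Hence $e$ fits into it, which proves the claim.

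If~\eqref{eq:room} holds and $q>1$, a largest gap gives the required split. Conversely, such a split implies~\eqref{eq:room}, because $\need(U_i,U_j)\le\need(U_1,U_q)$ for all $i\le j$. \qed
\end{proof}

The last lemma is the counterpart of estimate~\eqref{eq:weight}. It shows that approximate counters for all suffixes of a sequence have a short description at almost all times.

\begin{lemma}\label{lem:counters}
We can list a family $\mathcal C$ of $N^{O(1/\eps^2)}$ functions on $\{1,\dots,N\}$ in time $N^{O(1/\eps^2)}$ such that the following holds. For every integer sequence $1\le y_1\le\dots\le y_M\le N$ with $M\le N$, there are functions $c_1,\dots,c_M$ such that
\begin{enumerate}
\item[(i)] $1\le c_i(z)\le(1+\eps)^2\,|\{j\le i: y_j\ge z\}|$ for all $z\le y_i$,
\item[(ii)] $c_j(z)\ge c_i(z)+1$ for all $j>i$ and $z\le y_i$, and
\item[(iii)] $c_i\in\mathcal C$ for all but at most $\eps M$ indices $i$.
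\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(z):=|\{j:y_j<z\}|$. For $z\le y_i$, the count in (i) is $i-F(z)\ge1$. We first round the position $z$ and then the value of $F$.

\paragraph{Rounding positions.}
For a dyadic interval $J\subseteq\{1,\dots,N\}$, let $w(J):=|\{j:y_j\in J\}|$ and $\ell(J):=|\{j:y_j\le\max J\}|$. Thus $J$ lies to the left of $y_i$ if and only if $i>\ell(J)$. Call $J$ \emph{open at $i$} if it has at least two elements and
\[
y_i\in J\qquad\text{or}\qquad0<i-\ell(J)<w(J)/\eps .
\]
The parent of an open interval is open. Halving all open intervals therefore gives a partition into \emph{cells}. For $z\le y_i$, let $z^{(i)}$ be the first element of the cell $J$ containing $z$. Either $J$ is a singleton, or it lies to the left of $y_i$ and satisfies $w(J)\le\eps(i-\ell(J))\le\eps(i-F(z))$. In both cases,
\begin{equation}\label{eq:pos}
i-F(z)\le i-F(z^{(i)})\le(1+\eps)(i-F(z)).
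\end{equation}
If an interval contains $z\le y_i$ and is open at some $j>i$, then it is also open at $i$. Hence $z^{(j)}\le z^{(i)}$.

\paragraph{Rounding values.}
For an integer $0\le x<i$, let $\rho_i(x)$ be $x$ rounded down to a multiple of the largest power of two not exceeding $\max\{1,\eps(i-x)\}$. Then $x-\rho_i(x)\le\eps(i-x)$, and $\rho_i(x)$ is nondecreasing in $x$ and nonincreasing in $i$. The modulus $2^g$ is used only if $i-x<2^{g+1}/\eps$. So $\rho_i$ takes $O(H/\eps)$ different values.

Put $c_i(z):=i-\rho_i(F(z^{(i)}))$ for $z\le y_i$, and $c_i(z):=0$ otherwise. Property (i) follows from~\eqref{eq:pos} and the error bound for $\rho_i$. Property (ii) follows from $\rho_j(F(z^{(j)}))\le\rho_i(F(z^{(i)}))$.

\paragraph{Counting.}
An interval $J$ satisfies $0<i-\ell(J)<w(J)/\eps$ for at most $w(J)/\eps$ indices $i$. Over all dyadic intervals with at least two elements, these bounds add up to $HM/\eps$. By Markov's inequality, all but at most $\eps M$ indices have at most $H+H/\eps^2$ open intervals. For such an index, $c_i$ is determined by $i$, by $y_i$, by a dyadic partition into $O(H/\eps^2)$ cells, and by a monotone assignment of the $O(H/\eps)$ values of $\rho_i$ to the cells up to $y_i$. There are $N^{O(1/\eps^2)}$ such descriptions. We let $\mathcal C$ consist of the functions they define. \qed
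\end{proof}

\section{Conclusion}

On a path, preemption costs make exact optimization strongly \NP-hard, but they are no obstacle to approximation. The minimum outage can be approximated arbitrarily well, however the duration of each job grows with the number of its pieces. For mixed instances, both objectives have a PTAS, and neither has a fully polynomial scheme unless $\mathsf P=\NP$.

Our algorithms are not practical, as their exponents are large. It is open whether a running time of the form $f(\eps)\,n^{O(1)}$ is possible. It is also open whether Theorem~\ref{thm:max} extends to arbitrary preemption costs. The repair steps of Lemma~\ref{lem:pad} are not available there, because a small relative increase in busy time can consume all of the connected time.

\end{document}
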